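# Computing the Scanwidth of Directed Acyclic Graphs in Linear Fixed-Parameter Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scanwidth expresses how close a directed acyclic graph (DAG) is to a tree while respecting the orientation of its arcs. Holtgrefe, van Iersel and Jones compute it in $O((k+r-1)\cdot m\cdot n^{k+r-1})$ time for a DAG with $n$ vertices, $m$ arcs, $r$ roots and scanwidth $k$. They ask whether the problem is in XP when the number of roots is unbounded, and whether it is fixed-parameter tractable. We answer both questions positively. For any number of roots, our algorithm finds the scanwidth and an optimal tree extension in $2^{O(k\tau)}\cdot n\le 2^{O(k^2)}\cdot n$ time, where $\tau\le k$ is the treewidth of the underlying graph. The same bound holds for weighted scanwidth and for edge-treewidth, which answers a question of Magne, Paul, Sharma and Thilikos. We also compute the node scanwidth $k$ of a DAG in $2^{O(k\tau^2)}\cdot n$ time.

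## 1. Introduction

A width parameter is most useful when a decomposition of small width can also be found. For treewidth, Bodlaender's algorithm [2] finds one in linear time for every fixed width. Scanwidth, introduced by Berry, Scornavacca and Weller [1], plays a similar role for directed acyclic graphs (DAGs). Its decompositions are *tree extensions*: rooted trees on the vertex set of the DAG in which the tail of every arc is an ancestor of its head. The width of such a tree is the largest number of arcs entering one of its rooted subtrees, and the scanwidth is the smallest attainable width.

The parameter is mainly used in phylogenetics, where DAGs model evolutionary histories in which lineages both split and merge. Recent applications include Tree Containment [9] and the maximization of phylogenetic diversity [8]. The latter uses *node scanwidth*, which counts the tails of the entering arcs. Schestag and Zeh [14] exhibit a problem that separates node scanwidth from treewidth in terms of parameterized complexity. These algorithms work along a tree extension, which has to be computed first.

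Finding an optimal tree extension is NP-hard [1]. Holtgrefe, van Iersel and Jones [7] find one in $O((k+r-1)\cdot m\cdot n^{k+r-1})$ time for a DAG with $r$ roots and scanwidth $k$. They leave open whether the problem is in XP (solvable in $n^{f(k)}$ time) for unbounded $r$. They also ask whether it is fixed-parameter tractable (FPT, solvable in $f(k)\cdot n^{O(1)}$ time), even for bounded $r$. Their algorithm was adapted to node scanwidth in [8], and the FPT question is still listed as open in the 2026 preprint [9]. A note in the source files of [9] refers to work in progress on an FPT algorithm, apparently presented in a talk by Zeh. We know neither its statement nor its method. For *edge-treewidth*, the undirected counterpart of scanwidth, Magne, Paul, Sharma and Thilikos [13] give an FPT approximation that returns a layout of width $O(k^4)$, and they ask for an exact FPT algorithm.

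We show that all three parameters can be computed exactly in linear time for every fixed width. In particular, the scanwidth $k$ of an arbitrary DAG of treewidth $\tau$, together with an optimal tree extension, can be found in time
$$2^{O(k\tau)}\cdot n\;\le\;2^{O(k^2)}\cdot n .$$
For comparison, a quadratic exponent also appears in the algorithms for undirected cutwidth [15] and treewidth [11].

We use dynamic programming over a tree decomposition, with the *typical sequences* of Bodlaender and Kloks [4] and Lagergren and Arnborg [12]. This technique has been applied to cutwidth [15] and to directed cutwidth [3], the path-like analogue of scanwidth. Keeping only the part of the unknown tree that is spanned by a bag is also an idea from [4]. Elimination trees with connected subtrees were used for a similar purpose by Bojańczyk and Pilipczuk [5]. Our contribution is an encoding of tree extensions as sequences of locally checkable vertex partitions, and a proof that a bag sees only a few phases of this encoding, in each of which a single number varies. Partial solutions can then be combined position by position, without merging trees.

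The paper is organized as follows. Section 2 collects definitions and known tools. Section 3 introduces the encoding and shows how to compress it. Section 4 presents the algorithm and proves the main result (Theorem 4.6 and Corollary 4.7). Section 5 treats weighted scanwidth, edge-treewidth and node scanwidth, and Section 6 lists some open questions.

## 2. Preliminaries

Unless stated otherwise, $G=(V,E)$ is a weakly connected DAG with $n\ge2$ vertices and no parallel arcs. Adjacency, connectivity and treewidth always refer to the underlying undirected graph. For a subgraph $H$ and a set $W\subseteq V(H)$, let $\delta_H(W)$ be the number of arcs of $H$ with exactly one endpoint in $W$. We write $[p]=\{1,\dots,p\}$.

Running times refer to the word RAM. A graph of treewidth $\tau$ has at most $\tau n$ edges, so the number of arcs does not appear in our bounds. The three lemmas of this section are essentially known. We prove them in Appendix A, in the form in which we use them.

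### 2.1. Scanwidth

A *layout* $\sigma$ is a linear ordering of $V$. It is an *extension* if the head of every arc precedes its tail. Let $\sigma[1\ldots v]$ be the set of vertices up to and including $v$. We denote by $C_v^\sigma$ the vertex set of the component of $G[\sigma[1\ldots v]]$ that contains $v$, and by $N_v^\sigma$ the set of vertices outside $C_v^\sigma$ that have a neighbour in it. We drop the superscript when $\sigma$ is clear.

All vertices of $N_v$ come after $v$. Hence, if $\sigma$ is an extension, every arc counted by $\delta_G(C_v)$ has its tail in $N_v$ and its head in $C_v$.

**Definition 2.1 (Scanwidth).** The scanwidth of an extension $\sigma$ is $\mathrm{sw}(\sigma,G)=\max_{v\in V}\delta_G(C_v^\sigma)$. The *scanwidth* $\mathrm{sw}(G)$ is the minimum of $\mathrm{sw}(\sigma,G)$ over all extensions $\sigma$ of $G$.

This agrees with the definition by tree extensions [1, 7]. With any layout $\sigma$ we associate a tree $\Gamma^\sigma$ on $V$. Its root is the last vertex of $\sigma$, and the parent of any other vertex $v$ is the first vertex of $N_v$. From now on, the words parent, child and ancestor refer to rooted trees and never to $G$. A *post-order* of a rooted tree lists the subtrees of the root's children one after another, each in post-order, and then the root.

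**Lemma 2.2** (cf. [1, 7, 13]). *Let $\sigma$ be a layout of $G$.*

- *(a) The components of $G[C_v\setminus\{v\}]$ are precisely the sets $C_u$ with $u$ a child of $v$ in $\Gamma^\sigma$. Thus $C_v$ is the vertex set of the subtree rooted at $v$. Of two adjacent vertices, the later one is an ancestor of the earlier one.*
- *(b) If $\pi$ is a post-order of $\Gamma^\sigma$, then $\pi$ orders the endpoints of every arc as $\sigma$ does, $C_v^\pi=C_v^\sigma$ for all $v$, and $\Gamma^\pi=\Gamma^\sigma$.*
- *(c) If $|N_v|\le k$ for all $v$, then $G$ has treewidth at most $k$, and $\Gamma^\sigma$ can be computed from $\sigma$ in $O(kn)$ time.*

If $\sigma$ is an extension, then by (a), $\Gamma^\sigma$ is a tree extension of width $\mathrm{sw}(\sigma,G)$. It is the *canonical tree extension* of [1]. We call $\sigma$ *depth-first* if it is a post-order of $\Gamma^\sigma$. By (b), some optimal extension is depth-first. By (c), the treewidth of $G$ is at most $\mathrm{sw}(G)$.

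### 2.2. Tree decompositions

We use *nice tree decompositions* as in [6, Ch. 7]. Such a decomposition is rooted, and each node $t$ has a bag $X_t$ and a subgraph $G_t=(V_t,E_t)$ of $G$ with $X_t\subseteq V_t$. At the root, $X_t=\emptyset$ and $G_t=G$. Every node has one of the following types, where $s$ and $s'$ denote its children.

- *Leaf:* $X_t=V_t=\emptyset$.
- *Introduce vertex $x$:* $x\notin V_s$, $X_t=X_s\cup\{x\}$, and $G_t$ is $G_s$ with $x$ added as an isolated vertex.
- *Introduce arc $uv$:* $u,v\in X_t=X_s$, and $G_t$ is $G_s$ with the new arc $uv$ added.
- *Forget $x$:* $x\in X_s$, $X_t=X_s\setminus\{x\}$, and $G_t=G_s$.
- *Join:* $X_t=X_s=X_{s'}=V_s\cap V_{s'}$, $E_s\cap E_{s'}=\emptyset$, and $G_t=G_s\cup G_{s'}$.

The *width* is the largest bag size minus one. For every node $t$,
$$\text{no arc of $G$ joins a vertex of $V_t\setminus X_t$ and a vertex of $V\setminus V_t$.}\tag{1}$$

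Korhonen [10] gives an algorithm that, for a graph and an integer $j$, takes $2^{O(j)}\cdot n$ time and either returns a tree decomposition of width at most $2j+1$ or reports that the treewidth exceeds $j$. Trying $j=1,2,\dots$ and applying the standard conversion [6, Ch. 7] yields the following.

**Proposition 2.3** ([6, 10]). *If $G$ has treewidth $\tau$, then a nice tree decomposition of width at most $2\tau+1$ with $O(\tau n)$ nodes can be computed in $2^{O(\tau)}\cdot n$ time.*

### 2.3. Typical sequences

A *word* $\mathbf a=a_1\cdots a_p$ is a non-empty sequence of *letters* from a partially ordered set. A *stretching* of $\mathbf a$ replaces every letter by one or more consecutive copies. Equivalently, it is a word $\mathbf a\circ f=a_{f(1)}\cdots a_{f(q)}$ for a non-decreasing surjection $f:[q]\to[p]$, which we call a *stretch map*.

We write $\mathbf a\preceq\mathbf b$ if there are stretchings $\mathbf a^*$ and $\mathbf b^*$ of equal length with $a_i^*\le b_i^*$ for all $i$. The two words are *equivalent*, written $\mathbf a\equiv\mathbf b$, if $\mathbf a\preceq\mathbf b$ and $\mathbf b\preceq\mathbf a$. It is immediate that a word is equivalent to its stretchings, that $\preceq$ is preserved under concatenation, and that equivalent words have the same last letter.

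**Lemma 2.4** (cf. [4]).

- *(a) For stretch maps $f_1,\dots,f_r$ onto $[p]$, there are stretch maps $h_1,\dots,h_r$ with $f_1\circ h_1=\dots=f_r\circ h_r$.*
- *(b) The relation $\preceq$ is transitive.*
- *(c) If $a_1\le a_i\le a_p$ for all $i$, or $a_1\ge a_i\ge a_p$ for all $i$, then $a_1\cdots a_p\equiv a_1a_p$.*

**Lemma 2.5** (cf. [4, 12]). *For $k\ge1$, one can compute in $2^{O(k)}$ time a set $\mathcal Z_k$ of $2^{O(k)}$ words over $\{0,\dots,k\}$, each of length at most $2k+3$, such that every word over $\{0,\dots,k\}$ is equivalent to a member of $\mathcal Z_k$.*

## 3. Schedules and their traces

We fix an integer $k\ge1$ and a nice tree decomposition of $G$ of width $w\ge1$. Section 3.1 restates the condition $\mathrm{sw}(G)\le k$ in a form that passes to subgraphs. Section 3.2 defines the information recorded at a bag, and Section 3.3 shows that this information can be compressed.

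### 3.1. Frames and schedules

We view an extension as a process that places the vertices one at a time. A frame describes one moment of this process. Its classes play the role of the components of the placed vertices, but they are not required to be connected.

**Definition 3.1 (Frame).** Let $H$ be a subgraph of $G$. A *frame* of $H$ consists of a family of pairwise disjoint non-empty subsets of $V(H)$, called *classes*, and at most one *marked* vertex of $H$. A vertex is *placed* if it belongs to a class. We require the following.

- (F1) For every arc $uv$ of $H$, the vertices $u$ and $v$ do not lie in two different classes, and if $u$ is placed then so is $v$.
- (F2) Every class $C$ satisfies $\delta_H(C)\le k$.

**Definition 3.2 (Schedule).** A *schedule* of $H$ is a non-empty sequence $F_1,\dots,F_p$ of frames of $H$ such that every vertex $v$ of $H$ has an index $i\in[p]$ with the following property: $v$ is placed precisely in $F_i,\dots,F_p$, and $v$ is marked in $F_i$. We say that $v$ *arrives* in $F_i$.

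The marks ensure that no two vertices arrive in the same frame, so a schedule orders $V(H)$ by arrival. Repeating a frame gives another schedule with the same order.

To *restrict* a frame to a subgraph $H'$ of $H$, we intersect its classes with $V(H')$, discard those that become empty, and keep the mark only if the marked vertex lies in $H'$. This preserves (F1) and (F2). Restricting every frame of a schedule of $H$ therefore gives a schedule of $H'$.

**Lemma 3.3.**

- *(a) The arrival order of a schedule of $G$ is an extension of scanwidth at most $k$.*
- *(b) Let $\sigma$ be an extension of scanwidth at most $k$. For each vertex $v$, in the order $\sigma$, take two frames whose classes are the components of $G[\sigma[1\ldots v]]$, the first with $v$ marked and the second without a mark. These $2n$ frames form a schedule of $G$.*

*Proof.* (a) Let $\sigma$ be the arrival order. For an arc $uv$, condition (F1) shows that $v$ is placed in the frame in which $u$ arrives. So $v$ precedes $u$, and $\sigma$ is an extension.

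Now consider the frame in which a vertex $v$ arrives. Its placed vertices are exactly $\sigma[1\ldots v]$. No arc joins two classes, so the class $C$ of $v$ contains $C_v$. Every arc counted by $\delta_G(C_v)$ has an unplaced endpoint and is therefore counted by $\delta_G(C)$. Thus $\delta_G(C_v)\le\delta_G(C)\le k$.

(b) Condition (F1) holds because the classes are components and $\sigma$ is an extension. Every class equals $C_u$ for its last vertex $u$, which gives (F2). Each vertex arrives in the first of its two frames. ∎

We call the schedule in (b) the *standard schedule* of $\sigma$.

### 3.2. Signatures

**Definition 3.4 (Signature).** A *signature* on a set $X\subseteq V$ is a triple $(\mathcal Q,\ell,\mu)$, where

- $\mathcal Q$ is a family of pairwise disjoint non-empty subsets of $X$,
- $\ell:\mathcal Q\to\{0,\dots,k\}$ gives each of these sets a *load*, and
- $\mu\in X\cup\{\circ,\bullet\}$ is the *mark*.

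We write $(\mathcal Q,\ell,\mu)\le(\mathcal Q',\ell',\mu')$ if $\mathcal Q=\mathcal Q'$, $\ell(Y)\le\ell'(Y)$ for all $Y\in\mathcal Q$, and either $\mu=\mu'$ or $(\mu,\mu')=(\circ,\bullet)$.

A frame $F$ of $G_t$ has a signature $\mathrm{sig}_t(F)$ on $X_t$. Every class $C$ that meets $X_t$ contributes the set $C\cap X_t$, with load $\delta_{G_t}(C)$. The mark is $x$ if $F$ marks a vertex $x\in X_t$, it is $\bullet$ if $F$ marks a vertex of $V_t\setminus X_t$, and it is $\circ$ if $F$ marks no vertex. The *trace* of a schedule of $G_t$ is the word formed by the signatures of its frames.

A vertex is *placed* in a signature if it lies in a set of $\mathcal Q$. A word of signatures on $X$ is *proper* if every $x\in X$ is placed precisely in the letters of a non-empty suffix, and is the mark of the first letter of that suffix. Traces are proper. Comparable signatures agree on which vertices of $X$ are placed or marked, so every word equivalent to a proper word is proper.

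### 3.3. Short words

Typical sequences compress a single varying number, whereas a signature has up to $w+1$ loads. We will see that, for a depth-first extension, the loads vary one at a time, in $O(w)$ consecutive phases.

Let $a$ be a signature on $X$, and let $Y\subseteq X$, $z\in\{0,\dots,k\}$ and $\nu\in X\cup\{\circ,\bullet\}$. The signature $a[Y,z,\nu]$ is obtained from $a$ by deleting all sets that meet $Y$, adding $Y$ with load $z$ if $Y\neq\emptyset$, and changing the mark to $\nu$.

**Definition 3.5 (Phase, short word).** A *phase starting from $a$* is a word of the form
$$a[Y,z_0,\nu]\;\,a[Y,z_0,\circ]\quad a[Y,z_1,\bullet]\;\,a[Y,z_1,\circ]\quad\cdots\quad a[Y,z_r,\bullet]\;\,a[Y,z_r,\circ],\tag{2}$$
with $r\ge0$. It is *typical* if $r=0$ or $z_1\cdots z_r\in\mathcal Z_k$.

A word of signatures on $X$ is *short* if it is proper and is a concatenation of at most $2|X|+1$ typical phases. Here the first phase must start from the empty signature $(\emptyset,\emptyset,\circ)$, and every later phase from the last letter of the phase before it. We denote the set of short words on $X_t$ by $\mathcal W_t$.

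**Lemma 3.6.** *The set $\mathcal W_t$ consists of $2^{O(w(w+k))}$ words of length $O(wk)$, and it can be generated in $2^{O(w(w+k))}$ time.*

*Proof.* Given its starting signature, a typical phase is determined by $Y$, $\nu$, $z_0$ and $z_1\cdots z_r$. This leaves at most $2^{w+1}(w+3)(k+1)(|\mathcal Z_k|+1)=2^{O(w+k)}$ choices, each giving a phase of length $O(k)$. We enumerate all sequences of at most $2w+3$ such choices and keep the resulting words that are proper. ∎

The next lemma is the core of the algorithm. It matters that a single extension works for all nodes at once.

**Lemma 3.7.** *Let $\sigma$ be a depth-first extension of scanwidth at most $k$. For a node $t$, let $\mathbf c_t$ be the trace of the standard schedule of $\sigma$ restricted to $G_t$. Then $\mathbf c_t$ is equivalent to a word in $\mathcal W_t$.*

*Proof.* Write $X=X_t$. Call a vertex $v\in V$ *visible* if $C_v\cap X\neq\emptyset$. Call it *special* if $v\in X$ or $v$ has at least two visible children in $\Gamma^\sigma$. Special vertices are visible. By Lemma 2.2(a), the visible vertices form a (possibly empty) rooted subtree of $\Gamma^\sigma$ whose leaves lie in $X$. Hence there are at most $2|X|$ special vertices.

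Cut $\sigma$ immediately before each special vertex. This gives at most $2|X|+1$ non-empty intervals. Fix one interval $I$, let $v_0$ be its first vertex, and put $Y=C_{v_0}\cap X$.

*Claim.* Let $v\in I\setminus\{v_0\}$ be visible. Then:

- (i) $v$ has exactly one visible child $u$, this child is the last visible vertex before $v$, and $u\in I$;
- (ii) $C_v\cap X=C_u\cap X=Y$;
- (iii) if $v\notin V_t$, then $C_v\setminus C_u$ is disjoint from $V_t$.

*Proof of claim.* As $v$ is visible but not special, it lies outside $X$ and has exactly one visible child $u$. Since $\sigma$ is a post-order, the vertices strictly between $u$ and $v$ lie in subtrees of other children of $v$, so they are not visible. The vertex $v_0$ is visible or is the first vertex of $\sigma$. In both cases $u$ does not precede $v_0$, which proves (i).

We have $C_v\cap X=C_u\cap X$, and (ii) follows by induction along $I$.

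The set $C_v\setminus C_u$ consists of $v$ and some components of $G[C_v\setminus\{v\}]$, so it is connected. It avoids $X$ by (ii). If it contains the vertex $v\notin V_t$, then it avoids $V_t$ by (1). This proves (iii). ◇

Let $a$ be the last letter of $\mathbf c_t$ before the letters contributed by $I$, or the empty signature if $I$ is the first interval. When a vertex $v$ arrives in the standard schedule, the classes $C_u$ of its children are replaced by $C_v$, and all other classes stay the same. If $v$ is not visible, this changes neither the sets nor the loads of the signature. If $v\in I$ is visible, the sets that meet $Y$ are replaced by $Y$, and the other sets keep their loads. So every letter contributed by $I$ has the form $a[Y,z,\nu]$. There are three cases.

- The vertex $v_0$ contributes $a[Y,z_0,\nu]\,a[Y,z_0,\circ]$ for some $z_0$ and $\nu$.
- A vertex $v\in I\setminus\{v_0\}$ that lies in $V_t$ is not in $X$. It contributes $a[Y,z,\bullet]\,a[Y,z,\circ]$ for some $z$.
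- A vertex $v\in I\setminus\{v_0\}$ outside $V_t$ contributes two copies of the preceding letter. Indeed, all three letters have mark $\circ$, and if $v$ is visible, then $C_v\cap V_t=C_u\cap V_t$ by (iii), so the load of $Y$ is unchanged.

After deleting the copies from the third case, we are left with an equivalent word of the form (2).

It remains to make this phase typical, so suppose that $r\ge1$. For $z\in\{0,\dots,k\}$, let $g(z)$ be the two-letter word $a[Y,z,\bullet]\,a[Y,z,\circ]$, and extend $g$ to words by concatenation. Lemma 2.4(c) gives $g(z)g(z)\equiv g(z)$. Hence $g(\mathbf z^*)\equiv g(\mathbf z)$ whenever $\mathbf z^*$ is a stretching of $\mathbf z$. Moreover, $z\le z'$ implies $g(z)\le g(z')$ letter by letter. It follows that $\mathbf z\equiv\mathbf z'$ implies $g(\mathbf z)\equiv g(\mathbf z')$.

By Lemma 2.5, we can therefore replace $z_1\cdots z_r$ by a member of $\mathcal Z_k$ and obtain an equivalent typical phase. Its last letter is unchanged, so the next phase still starts from the right signature. Doing this for every interval gives a concatenation of at most $2|X|+1$ typical phases that is equivalent to $\mathbf c_t$. It is proper because $\mathbf c_t$ is. ∎

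## 4. Exact algorithm

We first solve the version of the problem in which the bound $k$ is given.

> **$k$-Scanwidth**
> **Input:** A weakly connected DAG $G$.
> **Objective:** Return an extension of scanwidth at most $k$, or report that $\mathrm{sw}(G)>k$.

Throughout this section, a non-leaf node $t$ has a child $s$, and a second child $s'$ if it is a join node. Objects associated with $s'$ should be ignored at the other nodes.

### 4.1. Local rules

We use four operations on signatures.

- $\mathrm{del}_x(a)$ removes $x$ from the set that contains it, if there is one. That set keeps its load, and is discarded if it becomes empty. If the mark is $x$, it becomes $\circ$.
- $\mathrm{fgt}_x(a)$ does the same, except that the mark $x$ becomes $\bullet$.
- $\mathrm{arc}_{uv}(a)$ adds $1$ to the load of each set that contains exactly one of $u$ and $v$. It is defined only if the arc $uv$ satisfies (F1) with respect to the sets of $a$, and no resulting load exceeds $k$.
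- $a\oplus a'$ is defined only if $a$ and $a'$ have the same sets, the two loads of each set sum to at most $k$, and the pair of marks is $(x,x)$ for a vertex $x$, or $(\circ,\circ)$, $(\circ,\bullet)$ or $(\bullet,\circ)$. The result has the same sets and the summed loads. Its mark is $x$, $\circ$, $\bullet$ or $\bullet$, respectively.

**Definition 4.1 (Derivable signature).** Let $b$, $a$ and $a'$ be signatures on $X_t$, $X_s$ and $X_{s'}$. We say that $b$ is *derivable* from $a$ (and $a'$) if the following condition holds.

| Type of $t$ | Condition |
|---|---|
| Introduce vertex $x$ | $a\le\mathrm{del}_x(b)$ |
| Introduce arc $uv$ | $\mathrm{arc}_{uv}(a)$ is defined and at most $b$ |
| Forget $x$ | $\mathrm{fgt}_x(a)\le b$ |
| Join | $a\oplus a'$ is defined and at most $b$ |

**Lemma 4.2.** *Let $t$ be a non-leaf node.*

- *(a) Derivability is preserved when $a$ and $a'$ are decreased and $b$ is increased.*
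- *(b) The signature of a frame of $G_t$ is derivable from the signatures of its restrictions to $G_s$ and $G_{s'}$.*
- *(c) Let $F$ and $F'$ be frames of $G_s$ and $G_{s'}$, and let $b$ be derivable from their signatures. Then $G_t$ has a frame $F^*$ that restricts to $F$ and $F'$ and satisfies $\mathrm{sig}_t(F^*)\le b$.*

*Proof.* (a) If one of the four operations is defined on some arguments, then it is defined on all smaller arguments, and its value there is no larger.

(b) We check that each condition holds with equality. An introduced vertex $x$ is isolated in $G_t$, so deleting it changes no load, and it leaves no marked vertex if $x$ was marked. An introduced arc satisfies (F1), has both endpoints in the bag, and contributes $1$ precisely to the classes that contain exactly one of them. At a forget node the frame stays the same, and $x$ becomes a vertex of $V_t\setminus X_t$. At a join node, every set $C\subseteq V_t$ satisfies
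$$\delta_{G_t}(C)=\delta_{G_s}(C\cap V_s)+\delta_{G_{s'}}(C\cap V_{s'}),\tag{3}$$
and a marked vertex outside $X_t$ belongs to exactly one of $V_s$ and $V_{s'}$. In all cases the resulting loads are at most $k$ by (F2).

(c) We distinguish the four types.

*Introduce vertex $x$.* Start from $F$. If $\{x\}$ is a set of $b$, add the class $\{x\}$. If $x$ lies in a larger set $Y$ of $b$, add $x$ to the class $C$ with $C\cap X_s=Y\setminus\{x\}$. If the mark of $b$ is $x$, then $\mathrm{del}_x(b)$ has mark $\circ$, so $F$ has no marked vertex, and we mark $x$. Since $x$ is isolated, (F1) still holds, the old classes keep their values of $\delta$, and a new class has value $0$. The result is a frame with signature at most $b$ that restricts to $F$.

*Introduce arc $uv$.* Take $F^*=F$. Since $u,v\in X_t$ and $\mathrm{arc}_{uv}(\mathrm{sig}_s(F))$ is defined, the new arc satisfies (F1) and the classes that meet $X_t$ satisfy (F2). The other classes contain neither $u$ nor $v$. Finally, $\mathrm{sig}_t(F^*)=\mathrm{arc}_{uv}(\mathrm{sig}_s(F))\le b$.

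*Forget $x$.* Take $F^*=F$. Then $\mathrm{sig}_t(F^*)=\mathrm{fgt}_x(\mathrm{sig}_s(F))\le b$.

*Join.* The signatures of $F$ and $F'$ have the same sets. For each such set $Y$, unite the class of $F$ and the class of $F'$ that meet $X_t$ in $Y$. Keep all classes that avoid $X_t$. Since $V_s\cap V_{s'}=X_t$, the resulting classes are pairwise disjoint and restrict to the classes of $F$ and of $F'$.

Every arc of $G_t$ lies in $G_s$ or in $G_{s'}$, so (F1) holds. By (3), a united class has the sum of the two loads, which is at most $k$, and every other class keeps its value of $\delta$. So (F2) holds as well.

Either $F$ and $F'$ mark the same vertex of $X_t$, or neither marks a vertex of $X_t$ and at most one of them has a marked vertex. We keep the marked vertex, if there is one. The resulting frame restricts to $F$ and $F'$, and its signature is $\mathrm{sig}_s(F)\oplus\mathrm{sig}_{s'}(F')\le b$. ∎

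### 4.2. Dynamic programming

**Definition 4.3 (Alignment).** Let $\mathbf b$, $\mathbf a$ and $\mathbf a'$ be words of signatures on $X_t$, $X_s$ and $X_{s'}$. An *alignment* of $\mathbf b$ with $\mathbf a$ (and $\mathbf a'$) consists of stretchings of these words to a common length such that, at every position, the letter of $\mathbf b$ is derivable from the letter of $\mathbf a$ (and that of $\mathbf a'$).

Alignments can be found by a graph search. The vertices of the search graph are the triples $(j,i,i')$ such that $b_j$ is derivable from $a_i$ and $a'_{i'}$, or the corresponding pairs if $t$ has one child. A step increases a non-empty subset of the coordinates by one. An alignment exists if and only if some path leads from the first positions to the last positions. Such a path gives an alignment whose length is at most the total length of the words.

> **Algorithm 1.** Dynamic programming algorithm for $k$-Scanwidth.
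>
> **Input:** A weakly connected DAG $G$, an integer $k\ge1$, and a nice tree decomposition of $G$.
>
> 1. For every leaf $t$, set $T_t\gets\mathcal W_t$.
> 2. For every other node $t$, children first, let $T_t$ be the set of words $\mathbf b\in\mathcal W_t$ that have an alignment with some $\mathbf a\in T_s$ (and some $\mathbf a'\in T_{s'}$). For each such $\mathbf b$, store one choice of these words and the alignment found.
> 3. If the table of the root is empty, report that $\mathrm{sw}(G)>k$.
> 4. Otherwise, pick a word in that table and follow the stored choices down the tree. This selects one word at every node.
> 5. Compute arrival lists for the selected words, children first, using Lemma 4.5 below. Return the concatenation of the lists at the root.

We first show that the algorithm misses no solution.

**Lemma 4.4.** *If $\mathrm{sw}(G)\le k$, then the table of the root is non-empty.*

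*Proof.* By Lemma 2.2(b), there is a depth-first extension of scanwidth at most $k$. For every node $t$, let $\mathbf c_t$ be its trace as in Lemma 3.7, and choose $\mathbf b_t\in\mathcal W_t$ with $\mathbf b_t\equiv\mathbf c_t$. We prove by induction that $\mathbf b_t\in T_t$. This is clear for leaves.

For any other node, the words $\mathbf c_t$, $\mathbf c_s$ and $\mathbf c_{s'}$ all have length $2n$, and they form an alignment by Lemma 4.2(b). By the three equivalences, there are stretch maps such that, letter by letter,
$$\mathbf b_s\circ g_1\le\mathbf c_s\circ f_1,\qquad \mathbf b_{s'}\circ g_2\le\mathbf c_{s'}\circ f_2,\qquad \mathbf c_t\circ f_3\le\mathbf b_t\circ g_3 .$$
By Lemma 2.4(a), we may stretch these inequalities further so that $f_1=f_2=f_3$. The stretched traces then still form an alignment. By Lemma 4.2(a), so do the stretchings of $\mathbf b_t$, $\mathbf b_s$ and $\mathbf b_{s'}$. Since $\mathbf b_s\in T_s$ and $\mathbf b_{s'}\in T_{s'}$, we obtain $\mathbf b_t\in T_t$. ∎

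For the converse, we define a *realization* of a word $b_1\cdots b_p$ at a node $t$. It is a schedule of $G_t$, divided into $p$ non-empty consecutive *segments*, such that every frame in the $j$th segment has signature at most $b_j$. Its *arrival lists* are $L_1,\dots,L_p$, where $L_j$ contains the vertices of $V_t\setminus X_t$ that arrive in the $j$th segment, in order of arrival.

Realizations occur only in the analysis. The algorithm stores just their arrival lists, as linked lists. At a leaf, every word is realized by a sequence of empty frames, and all lists are empty.

**Lemma 4.5.** *Suppose that $\mathbf a$ and $\mathbf a'$ have realizations at $s$ and $s'$, and that a proper word $\mathbf b$ has an alignment of length $q$ with them. Then $\mathbf b$ has a realization at $t$. Its arrival lists can be computed from the alignment and the given arrival lists in $q\cdot w^{O(1)}$ time.*

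*Proof.* Let $\mathbf b^*$, $\mathbf a^*$ and $\mathbf a'^*$ be the stretchings in the alignment.

*Step 1: stretching.* Whenever a letter of $\mathbf a$ has several copies in $\mathbf a^*$, give its segment and its list to the first copy. Each further copy receives a repetition of the last frame of that segment, and an empty list. No vertex arrives in a repeated frame, so this is a realization of $\mathbf a^*$ with the stated lists. Do the same for $\mathbf a'$. At a join node, repeat last frames of segments until corresponding segments of the two realizations have equal length. This changes no list.

*Step 2: combining.* Let $F$ and $F'$ be corresponding frames in the $j$th segments. By Lemma 4.2(a), $b_j^*$ is derivable from their signatures. Lemma 4.2(c) then gives a frame of $G_t$ that restricts to $F$ and $F'$ and has signature at most $b_j^*$.

These frames form a schedule of $G_t$. Indeed, a vertex of $V_s$ or $V_{s'}$ is placed and marked exactly as in the schedule of that child. A newly introduced vertex is placed and marked as prescribed by $\mathbf b^*$, which is proper. We thus have a realization of $\mathbf b^*$, with the following arrival lists.

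- At both kinds of introduce nodes, $V_t\setminus X_t=V_s\setminus X_s$, and the lists are unchanged.
- At a node that forgets $x$, let $j$ be the first position of $\mathbf a^*$ at which $x$ is placed. Then $x$ arrives in the $j$th segment, so $a_j^*$ has mark $x$. Hence all frames of this segment mark $x$, and no other vertex arrives in it. The $j$th list becomes $(x)$, and the others are unchanged.
- At a join node, a non-empty $j$th list of a child forces the $j$th letter of that child to have mark $\bullet$. Since $a_j^*\oplus a_j'^*$ is defined, this happens for at most one child. The new $j$th list is the non-empty one of the two, if there is one, and is empty otherwise.

*Step 3: contracting.* Merge the segments that belong to copies of the same letter of $\mathbf b$, and concatenate their lists. This gives a realization of $\mathbf b$.

To obtain the lists, we only need to read the alignment and perform $O(q)$ moves and concatenations of linked lists. ∎

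**Theorem 4.6.** *Let $G$ be a weakly connected DAG with $n$ vertices, given with a nice tree decomposition of width $w$ that has $O(wn)$ nodes. Then Algorithm 1 solves $k$-Scanwidth in $2^{O(w(w+k))}\cdot n$ time.*

*Proof.* *Correctness:* If the table of the root is empty, then $\mathrm{sw}(G)>k$ by Lemma 4.4. Otherwise, since short words are proper, Lemma 4.5 and induction show that every selected word has a realization whose arrival lists are the computed ones. At the root, $G_t=G$ and $X_t=\emptyset$. The output is therefore the arrival order of a schedule of $G$. By Lemma 3.3(a), it is an extension of scanwidth at most $k$.

*Time complexity:* By Lemma 3.6, at each node we generate $2^{O(w(w+k))}$ words and examine $2^{O(w(w+k))}$ pairs or triples of words. Each search for an alignment takes time polynomial in $w+k$. The stored alignments have length $O(wk)$, so lines 4 and 5 also take time polynomial in $w+k$ per node. Summing over the $O(wn)$ nodes gives the bound. ∎

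The main result follows by combining this theorem with Proposition 2.3.

**Corollary 4.7.** *Let $G$ be a weakly connected DAG with $n$ vertices, any number of roots, scanwidth $k$ and treewidth $\tau$. Given only $G$, one can compute $k$, an optimal extension and an optimal tree extension in $2^{O(k\tau)}\cdot n\le2^{O(k^2)}\cdot n$ time. In particular, computing the scanwidth is FPT with the scanwidth as parameter.*

*Proof.* Compute a nice tree decomposition of width $w\le2\tau+1$ using Proposition 2.3. Run Algorithm 1 with the bounds $1,2,\dots$ until it returns an extension $\sigma$. This first happens for the bound $k$, so $\sigma$ is optimal. Since $\tau\le k$ by Lemma 2.2(c), the total time is $k\cdot2^{O(w(w+k))}\cdot n=2^{O(k\tau)}\cdot n$. The same lemma gives the optimal tree extension $\Gamma^\sigma$ in $O(kn)$ further time. ∎

## 5. Related width parameters

### 5.1. Weighted scanwidth and edge-treewidth

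A *weighted mixed graph* is a connected simple graph with positive integer edge weights, in which some edges are oriented as arcs and these arcs form no directed cycle. An extension is a layout in which the head of every arc precedes its tail. Let $\delta_H(W)$ now be the total weight of the edges of $H$, oriented or not, with exactly one endpoint in $W$. We define the *width* of the graph as in Definition 2.1.

If all edges are oriented, the width is the weighted scanwidth suggested in [7]. If no edge is oriented and the weights represent edge multiplicities, it is the edge-treewidth of [13], where layouts are read in the opposite direction.

**Theorem 5.1.** *The width $k$ and an optimal extension of a weighted mixed graph with $n$ vertices and treewidth $\tau$ can be computed in $2^{O(k\tau)}\cdot n\le2^{O(k^2)}\cdot n$ time. In particular, this holds for weighted scanwidth and for edge-treewidth.*

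*Proof.* Lemma 2.2 concerns arbitrary layouts and uses neither orientations nor weights. So some optimal extension is depth-first, and $\tau\le k$ because $|N_v|\le\delta_G(C_v)$.

We make two changes. For an unoriented edge, (F1) only requires that its endpoints do not lie in two different classes. The operation $\mathrm{arc}_{uv}$ tests this version of (F1) where it applies, and adds the weight of the edge instead of $1$.

The proofs in Sections 3 and 4 then apply as written. They use orientations only to match the second half of (F1) with the definition of an extension, in Lemma 3.3. About $\delta_H(W)$ they use only that it is a sum of fixed positive integers, one for each edge of $H$ with exactly one endpoint in $W$. ∎

### 5.2. Node scanwidth

The *node width* of a tree extension is the largest number of distinct tails among the arcs that enter one of its rooted subtrees. The *node scanwidth* $\mathrm{nsw}(G)$ is the smallest node width of a tree extension [8]. In terms of extensions,
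$$\mathrm{nsw}(G)=\min_\sigma\max_{v\in V}|N_v^\sigma| .$$
Indeed, for an extension $\sigma$, the tree $\Gamma^\sigma$ has node width $\max_v|N_v|$ by Lemma 2.2(a). Conversely, a post-order of any tree extension $\Gamma$ is an extension. The outside neighbours of the subtree of $\Gamma$ at $v$ are proper ancestors of $v$, and so come after $v$. Hence $C_v$ lies in this subtree, and every vertex of $N_v$ is the tail of an arc entering it.

Adding loads at a join node would now count some tails twice. To prevent this, we record the tails that lie in the bag individually.

**Theorem 5.2.** *Let $G$ be a weakly connected DAG with $n$ vertices, node scanwidth $k$ and treewidth $\tau$. Then $k$ and a tree extension of node width $k$ can be computed in $2^{O(k\tau^2)}\cdot n\le2^{O(k^3)}\cdot n$ time.*

*Proof.* We describe the changes to Sections 3 and 4 for a given bound $k$.

*Frames.* Every class $C$ now carries a *guard set* $D(C)\subseteq V(H)$. Instead of (F2), we require that $|D(C)|\le k$ and that $D(C)$ contains the tail of every arc of $H$ that enters $C$. Restriction to $H'$ intersects the guard sets with $V(H')$. In the standard schedule, the class $C_v$ has guard set $N_v$. Lemma 3.3 holds for node scanwidth: when $v$ arrives in a class $C$, the vertices of $N_v$ are unplaced tails of arcs into $C_v\subseteq C$, so $N_v\subseteq D(C)$.

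*Signatures.* Every set $Y$ of a signature on $X$ now also carries a set $d(Y)\subseteq X$, and we require $\ell(Y)+|d(Y)|\le k$. Comparable signatures must have the same map $d$. For a class $C$ with $Y=C\cap X_t\ne\emptyset$, we put
$$d(Y)=D(C)\cap X_t\qquad\text{and}\qquad\ell(Y)=|D(C)\setminus X_t| .$$

*Operations.* They change as follows.

- Both $\mathrm{del}_x$ and $\mathrm{fgt}_x$ also remove $x$ from every set $d(Y)$. Whenever $\mathrm{fgt}_x$ does so, it increases $\ell(Y)$ by one.
- The operation $\mathrm{arc}_{uv}$ leaves the signature unchanged. It is defined if $uv$ satisfies (F1) and $u\in d(Y)$ for every set $Y$ that contains $v$ but not $u$.
- The operation $\oplus$ also requires the two maps $d$ to be equal, and keeps this map. It is defined only if the summed loads satisfy $\ell(Y)+|d(Y)|\le k$.

*Lemma 4.2.* Part (a) holds as before, because comparable signatures share the map $d$. In part (b), the conditions again hold with equality. At an introduce node, the guards outside the bag are the same for $t$ and $s$, and an introduced arc passes its test by the definition of a guard set. At a forget node, a guard $x$ moves from $d(Y)$ to the count $\ell(Y)$. At a join node, $D(C)\setminus X_t$ is the disjoint union of its parts in $V_s$ and $V_{s'}$.

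In part (c), we construct the classes and the mark as before, and choose the guard sets as follows.

- When $x$ is introduced, a new class $\{x\}$ receives the guard set $d(\{x\})$ given by $b$. For every other set $Y$ of $b$ with $x\in d(Y)$, we add $x$ to the guard set of the corresponding class. Each of these guard sets has size at most $\ell(Y)+|d(Y)|\le k$, with $\ell$ and $d$ taken from $b$.
- At introduce arc nodes and forget nodes, the guard sets are unchanged. The test in $\mathrm{arc}_{uv}$ ensures that $u$ is a guard of any class that $uv$ enters.
- At a join node, a united class receives the union of its two guard sets. These agree on $X_t$, so the union restricts to each of them, and its size is $|d(Y)|$ plus the two loads. A class that avoids $X_t$ is incident with no arc of the other child, and keeps its guard set.

*Lemma 3.7.* Let $v$ and $u$ be as in the claim in its proof. Since $v$ is the first vertex of $N_u$, we have $N_u\setminus\{v\}\subseteq N_v$. As $v\notin X$, this gives $N_u\cap X\subseteq N_v\cap X$. So along the visible vertices of an interval, the set $N_v\cap X$ changes at most $|X|$ times. We make an additional cut before each vertex at which it changes. This leaves at most $(2|X|+1)(|X|+1)$ intervals, in each of which both $Y$ and $d(Y)$ are constant.

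We must check that a visible vertex $v\notin V_t$ that is not first in its interval still repeats the preceding letter. By (iii) and (1), the set $C_v\setminus C_u$ is disjoint from $V_t$ and has no neighbour in $V_t\setminus X$. Hence $N_v$ and $N_u$ agree on $V_t\setminus X$, and the load is unchanged.

Accordingly, a phase now also specifies a set $d(Y)$, and a short word may have up to $(2|X|+1)(|X|+1)$ phases, all of whose letters must be signatures. Equivalent integer words have the same maximum, so making a phase typical preserves the condition $\ell(Y)+|d(Y)|\le k$. The rest of the proof is unchanged.

*Time complexity.* There are now $2^{O(w^2(w+k))}$ short words, each of length $O(w^2k)$. Lemmas 4.4 and 4.5 follow from the modified lemmas exactly as before, so Algorithm 1 is correct and takes $2^{O(w^2(w+k))}\cdot n$ time. Lemma 2.2(c) gives $\tau\le\mathrm{nsw}(G)$, and we finish as in Corollary 4.7. ∎

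The cubic exponent is the same as in Bodlaender's linear-time algorithm for treewidth [2], and an improvement would carry over to that problem. To see this, take a connected graph $H$ with at least one edge, and replace each edge $uv$ by a new vertex $e$ with arcs $ue$ and $ve$. The resulting DAG has node scanwidth $\max\{2,\mathrm{tw}(H)\}$. The lower bound follows from Lemma 2.2(c) and the fact that the new vertices have indegree two. For the upper bound, list the new vertices first and continue with a layout of $H$ for which $\max_v|N_v|=\mathrm{tw}(H)$. Such a layout exists by the elimination-ordering characterization of treewidth (see e.g. [13]).

## 6. Conclusions

We have shown that scanwidth, edge-treewidth and node scanwidth can each be computed in linear time for every fixed value of the parameter, with no restriction on the number of roots. This settles the XP and FPT questions of [7] and the FPT question of [13]. As a consequence, any problem that is FPT in the (node) width of a supplied tree extension is FPT in the (node) scanwidth, without a tree extension in the input. On DAGs of bounded treewidth, our running times are single-exponential in the parameter.

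The result is a worst-case bound, and we have not implemented the algorithm. Its tables are large even for small $k$, so we expect the algorithm of [7] to remain preferable on networks of the size considered there. Generating only the non-dominated words that actually occur would be a first step towards a practical version.

Two questions seem natural. Can the scanwidth be computed in $2^{o(k^2)}\cdot n^{O(1)}$ time, at least for DAGs with a single root? And can the node scanwidth be computed in $2^{O(k^2)}\cdot n^{O(1)}$ time, as is possible for treewidth [11]?

## Appendix A. Omitted proofs

**Proof of Lemma 2.2.** (a) Let $P$ be the set of vertices before $v$. The components of $G[C_v\setminus\{v\}]$ are the components of $G[P]$ that contain a neighbour of $v$. Let $K$ be one of them, and let $u$ be its last vertex. Then $K=C_u$, $v\in N_u$ and $N_u\cap P=\emptyset$, so $u$ is a child of $v$. Conversely, if $v$ is the first vertex of $N_u$, then $C_u$ is a component of $G[P]$ that contains a neighbour of $v$.

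By induction, $C_v$ is the vertex set of the subtree at $v$. An earlier neighbour of $v$ lies in $C_v$ and is therefore a descendant of $v$.

(b) A post-order lists descendants before ancestors, so the first statement follows from (a). The set $C_v^\sigma$ is connected and is contained in $\pi[1\ldots v]$. Every $y\in N_v^\sigma$ comes after $v$ in $\sigma$ and has a neighbour in $C_v^\sigma$, so $C_v^\sigma\subseteq C_y^\sigma$. Thus $y$ is a proper ancestor of $v$ and comes after $v$ in $\pi$. It follows that $C_v^\pi=C_v^\sigma$. By (a), the two trees have the same subtree at every vertex, so they are equal.

(c) By (a), the set $N_v$ is the union of the set of later neighbours of $v$ and the sets $N_u\setminus\{v\}$ over the children $u$ of $v$. Give the node $v$ of $\Gamma^\sigma$ the bag $\{v\}\cup N_v$. Every arc lies in the bag of its earlier endpoint. If $y\in N_u$, then $y$ also lies in the bag of the parent of $u$, so the bags containing $y$ form a subtree with root $y$. This is a tree decomposition of width at most $k$.

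The same recurrence computes $N_v$ and the parent of $v$ for all $v$, in the order $\sigma$. There are at most $kn$ arcs, and each set $N_u$ is read a constant number of times. This takes $O(kn)$ time. ∎

**Proof of Lemma 2.4.** (a) Let $c$ be the largest size of a fibre of any $f_j$, and let $f:[cp]\to[p]$ be the stretch map all of whose fibres have size $c$. Let $h_j$ map each fibre $f^{-1}(i)$ non-decreasingly onto $f_j^{-1}(i)$. Then $f_j\circ h_j=f$ for all $j$.

(b) Suppose that $\mathbf a\preceq\mathbf b\preceq\mathbf c$. By (a), we may assume that both relations are witnessed by the same stretching of $\mathbf b$. Then $\mathbf a\preceq\mathbf c$.

(c) Assume that $p\ge2$, as the case $p=1$ is trivial. Letter by letter, the word $a_1\cdots a_p$ lies between the two length-$p$ stretchings $a_1\cdots a_1a_p$ and $a_1a_p\cdots a_p$ of $a_1a_p$. ∎

**Proof of Lemma 2.5.** Call a word over $\{0,\dots,k\}$ *narrowing* if each letter is strictly smaller than all later letters or strictly larger than all of them. Such a word has length at most $k+1$. It is determined by its set of values and one binary choice per letter, so there are at most $3^{k+1}$ narrowing words. Let $\mathcal Z_k$ consist of all words formed by a reversed narrowing word, one further letter and a narrowing word, in this order. This set satisfies the bounds on size, length and computation time.

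We first show, by induction on the length, that a word $a_1\cdots a_p$ whose first letter is its unique minimum or unique maximum is equivalent to a narrowing word on a subset of its values. Suppose that $p\ge2$ and, by symmetry, that $a_1$ is the unique minimum. Let $j$ be the last position of the maximum. By Lemma 2.4(c), the word is equivalent to $a_1a_ja_{j+1}\cdots a_p$. The induction hypothesis applies to $a_j\cdots a_p$, and putting $a_1$ in front of the resulting word keeps it narrowing.

Now let $\mathbf a=a_1\cdots a_p$ be arbitrary. A constant word is equivalent to $a_1a_1a_1\in\mathcal Z_k$. Otherwise, let $i$ and $j$ be the first and the last position holding an extreme value of $\mathbf a$. If $a_i\ne a_j$, put $z=a_i$. If $a_i=a_j$, let $z$ be the other extreme value, which occurs between positions $i$ and $j$. One or two applications of Lemma 2.4(c) give
$$\mathbf a\equiv(a_1\cdots a_i)\,z\,(a_j\cdots a_p).$$
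By the previous paragraph, the last factor is equivalent to a narrowing word, and by symmetry the first factor is equivalent to a reversed one. ∎
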